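\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title[Keller--Segel on Cartan--Hadamard surfaces]{The critical mass of the Keller--Segel equation on Cartan--Hadamard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller--Segel equation on a complete, simply connected surface of nonpositive curvature $K$, with no lower bound on $K$. We prove that the critical mass is $8\pi$ on every such surface: each integrable datum of mass at most $8\pi$ has a global solution, while blow-up occurs at each larger mass. The solutions decay at least like $1/t$ below the critical mass and grow at most like $\log t$ at the critical mass. The constants do not depend on the surface, and both rates are attained on the plane. On rotationally symmetric surfaces we also identify a second sharp threshold, $8\pi+4\int|K|$, above which all solutions blow up.
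\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the global solvability of the \emph{Keller--Segel equation}
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho-\dv\big(\rho\,V[\rho]\big),\qquad
V[\rho](x)=\int_M\nabla_xG(x,y)\rho(y)\dd y,
\end{equation}
on a Cartan--Hadamard surface $M$. Here $\rho\ge0$ is a density with respect to the area measure, and $G$ is the Green function of $M$, defined in Section~\ref{sec:green}. Thus $V[\rho]$ is the gradient of a solution of $-\Delta v=\rho$.

Equation \eqref{eq:KS} describes cells that move towards a chemical which they themselves secrete \cite{KS,JL}. It also models overdamped self-gravitating particles. In two dimensions diffusion and attraction scale in the same way, and the parameter that decides between them is the initial mass $m=\int_M\rho_0\dd x$.

On $\R^2$ the theory is well developed. The threshold $m=8\pi$ was established in \cite{BDP}, and the critical mass itself was treated in \cite{BKLN,BCM}. Wei \cite{Wei} proved that an integrable datum has a global solution if and only if $m\le8\pi$. For $m=8\pi$ there are solutions whose maximum grows like $\log t$ \cite{GM,DDDMW}. The work closest to ours is that of Maheux and Pierfelice \cite{MP} on the hyperbolic plane. They obtained global existence for $m<8\pi$, and blow-up for sufficiently concentrated data with $m>8\pi$. Their arguments use the explicit Green function and a logarithmic Hardy--Littlewood--Sobolev inequality specific to constant curvature.

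This leaves the problem of finding the critical mass when the curvature varies. To our knowledge it has been open even for pinched curvature. The usual tools are not available on a general Cartan--Hadamard surface. There is no exact identity for the second moment, the Green function is not a function of the distance, and when the curvature is unbounded even the heat equation can lose mass at infinity \cite{Gri}.

We solve the problem for all Cartan--Hadamard surfaces. Every integrable datum with $m\le8\pi$ has a global solution, and this fails for every $m>8\pi$. Moreover, the solution satisfies
\[
\|\rho(t)\|_\infty\le\frac{32\pi m}{(8\pi-m)^2\,t}\quad\text{if }m<8\pi,
\qquad
\|\rho(t)\|_\infty\le C\|\rho_0\|_\infty\log\big(2+t\|\rho_0\|_\infty\big)\quad\text{if }m\le8\pi,
\]
where $C$ is an absolute constant. Curvature does change what happens above $8\pi$. On a rotationally symmetric surface, all solutions blow up when $m>8\pi+4\int_M|K|\dd x$, whether or not they are symmetric, and every smaller mass is the initial mass of a bounded global solution. So the single threshold of the plane splits into two, separated by four times the total absolute curvature.

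The proofs use two facts about $M$. A global conformal chart gives the Green function its Euclidean form, which lets us apply the localized moment method of \cite{Nag,SS,BCKZ}. The isoperimetric inequality gives a scalar differential inequality for the largest mass that a set of given area can carry. This symmetrization method goes back to Talenti and Bandle (see \cite{Ban}), and was applied to the Euclidean Keller--Segel system by D\'iaz, Nagai and Rakotoson \cite{DN,DNR}. We prove it in the form of a maximum principle, and then construct explicit barriers, including one with the optimal logarithmic rate.

Section~\ref{sec:prelim} fixes the setting. Blow-up is proved in Section~\ref{sec:blowup}, see Theorem~\ref{thm:blowup}. Section~\ref{sec:comparison} is devoted to the comparison principle. The global existence results, Theorems~\ref{thm:global} and~\ref{thm:large}, are in Section~\ref{sec:global}. The logarithmic barrier is verified in Appendix~\ref{app:barrier}.

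\section{Assumptions and background}\label{sec:prelim}

This section collects the geometric facts that we need and defines solutions of \eqref{eq:KS}.

\subsection{Assumptions and notation}
Our only standing assumption is the following.

\smallskip
\noindent(\textbf{M}) $M$ is a smooth, complete, simply connected Riemannian surface with Gauss curvature $K\le0$.
\smallskip

We write $\dd x$ for the area measure, $|E|$ for the area of a set, and $\ell$ for length. A \emph{datum} is a nonnegative function $\rho_0\in L^1(M)$, and its \emph{mass} is $m=\int_M\rho_0\dd x>0$.

We call $M$ a \emph{model surface} if its metric is $\mathrm dr^2+f(r)^2\mathrm d\vartheta^2$ in geodesic polar coordinates about some point. Then $f''=-Kf$, $f(0)=0$ and $f'(0)=1$, so $f'$ increases to the limit
\begin{equation}\label{eq:theta}
\theta=1+\frac1{2\pi}\int_M|K|\dd x\in[1,\infty].
\end{equation}
Put $F(r)=\int_0^rf$. The centred disc of radius $r$ has area $2\pi F$ and perimeter $2\pi f$. Since $(f^2)'=2f'F'$,
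\begin{equation}\label{eq:model}
1\le\frac{f^2}{2F}\le\theta,\qquad\lim_{r\to\infty}\frac{f^2}{2F}=\theta .
\end{equation}

\subsection{The isoperimetric inequality}
The next result is due to Weil and Beckenbach--Rad\'o for $c=0$, and to Bol for $c>0$; see \cite[Chapter 1]{BZ}.

\begin{theorem}\label{thm:iso}
Suppose that $M$ satisfies {\rm(\textbf M)} and that $K\le-c$ for a constant $c\ge0$. Then every bounded open set $E\subset M$ with smooth boundary satisfies
\[
\ell(\partial E)^2\ge4\pi|E|+c|E|^2 .
\]
\end{theorem}

\subsection{The Green function}\label{sec:green}
By the uniformization theorem there is a conformal diffeomorphism from $M$ onto $\{z\in\C:|z|<R_*\}$, where $R_*=1$ or $R_*=\infty$. Any given point can be placed at $z=0$. We write the metric as $\lambda^2|\mathrm dz|^2$, denote the coordinates of $x,y\in M$ by $z,w$, and use $D$ for the Euclidean gradient in $z$. Set
\[
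G_R(z,w)=\frac1{2\pi}\log\left|\frac{R^2-z\bar w}{R(z-w)}\right|\quad(R<\infty),
\qquad G_\infty(z,w)=-\frac1{2\pi}\log|z-w| .
\]
For $R<R_*$, conformal invariance shows that $G_R$ is the Dirichlet Green function of the relatively compact domain $\Omega_R=\{|z|<R\}\subset M$.

The kernel in \eqref{eq:KS} is $G=G_{R_*}$. If $R_*=1$, it is the minimal positive Green function of $M$. If $R_*=\infty$, a change of chart alters $G$ by a constant. In both cases $V[\rho]$ does not depend on the chart.

For $|z|,|w|<R<\infty$, differentiation gives
\begin{gather}
DG_R(z,w)=-\frac{z-w}{2\pi|z-w|^2}+N_R(z,w),\qquad |N_R(z,w)|\le\frac1{2\pi(R-|z|)},\label{eq:split}\\
|DG_R(z,w)|=\frac{R^2-|w|^2}{2\pi|z-w|\,|R^2-z\bar w|}\le\frac1{\pi|z-w|}.\label{eq:DG}
\end{gather}
Both inequalities follow from $|R^2-z\bar w|\ge R\,(R-\min\{|z|,|w|\})$. Formula \eqref{eq:split} also holds for $R=\infty$, with $N_\infty=0$. In particular, $V[\rho]$ is locally bounded whenever $\rho$ is integrable and locally bounded.

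\subsection{Solutions}
Let $\rho_0$ be a datum of mass $m$. A \emph{solution on $(0,T)$} is a continuous function $\rho\ge0$ on $M\times(0,T)$ that satisfies $\int_M\rho(t)\dd x\le m$ for all $t$, solves \eqref{eq:KS} in the sense of distributions, and tends to $\rho_0$ in the sense of distributions as $t\to0$. It is \emph{global} if $T=\infty$. We allow loss of mass because $M$ may be stochastically incomplete; see also Remark~\ref{rem:mass}.

Let $\varphi\in C_c^\infty(M)$, and let $Z=\lambda^{-2}D\varphi$ be the coordinate expression of $\nabla\varphi$, extended by zero to $\C$. Test \eqref{eq:KS} with $\varphi$, insert \eqref{eq:split}, and symmetrize the singular part in $x$ and $y$, as in \cite{SS}. This gives
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\int_M\varphi\rho\dd x
=\int_M\rho\,\Delta\varphi\dd x+\iint_{M\times M}\Theta_\varphi(x,y)\rho(x)\rho(y)\dd x\dd y,
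\end{equation}
where
\begin{equation}\label{eq:Theta}
\Theta_\varphi(x,y)=-\frac{(Z(z)-Z(w))\cdot(z-w)}{4\pi|z-w|^2}+Z(z)\cdot N_{R_*}(z,w).
\end{equation}
The kernel $\Theta_\varphi$ is bounded. Hence $t\mapsto\int_M\varphi\rho\dd x$ is Lipschitz on $[0,T)$, and \eqref{eq:weak} holds for almost every $t$.

\section{Nonexistence of a global solution}\label{sec:blowup}

We apply \eqref{eq:weak} at two scales. At small scales the curvature is negligible and the threshold is $8\pi$. At large scales the total curvature enters.

\begin{theorem}[Nonexistence by concentration]\label{thm:blowup}
Let $M$ satisfy {\rm(\textbf M)}.
\begin{enumerate}
\item[(i)] Let $m>8\pi$. Every point of $M$ has a neighbourhood such that no datum of mass $m$ supported in it has a global solution.
\item[(ii)] If $M$ is a model surface, then no datum of mass $m>8\pi+4\int_M|K|\dd x$ has a global solution.
\end{enumerate}
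\end{theorem}

\begin{proof}
\emph{Step 1: a criterion.} Let $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le1$, and put $P=\{\varphi\ge3/4\}$. Suppose that positive constants $\nu,c_1,c_2,C$ satisfy $c_2m>c_1$ and
\begin{equation}\label{eq:criterion}
\nu\Delta\varphi\ge-c_1\ \text{ on }P,\qquad
\nu\Theta_\varphi\ge c_2\ \text{ on }P\times P,\qquad
\nu|\Delta\varphi|,\ \nu|\Theta_\varphi|\le C\ \text{ everywhere}.
\end{equation}
We claim that there is $\eta=\eta(m,c_1,c_2,C)>0$ such that no datum of mass $m$ with $\int\varphi\rho_0>m-\eta$ has a global solution.

Let $\rho$ be a solution, $\Psi(t)=\int\varphi\rho(t)$, and $\eta<m/5$. At any time when $\Psi\ge m-\eta$,
\[
\int_{M\setminus P}\rho\le4\int_M(1-\varphi)\rho\le4\eta,
\qquad
m\ge\int_P\rho\ge\Psi-4\eta\ge m-5\eta .
\]
At almost every such time, \eqref{eq:weak} and \eqref{eq:criterion} give
\[
\nu\Psi'\ge-c_1m-4C\eta+c_2(m-5\eta)^2-8Cm\eta .
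\]
Choose $\eta$ so small that the right-hand side is positive. If $\Psi(0)>m-\eta$, then $\Psi$ stays above $m-\eta$ and grows at least linearly. Since $\Psi\le m$, the solution cannot be global.

For the remaining steps, fix a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ with $\chi(u)=1-u$ for $u\le1/2$ and $\chi(u)=0$ for $u\ge1$.

\smallskip
\emph{Step 2: proof of (i).} Place the given point at $z=0$. For small $\delta>0$ take
\[
\varphi=\chi(|z|^2/\delta^2),\qquad\nu=\delta^2\lambda(0)^2,
\qquad\text{so that}\qquad
\nu Z=2\,\frac{\lambda(0)^2}{\lambda(z)^2}\,\chi'(|z|^2/\delta^2)\,z .
\]
The function $\nu\Delta\varphi$ and the derivative of $\nu Z$ are bounded independently of $\delta$, and $\nu Z\cdot N_{R_*}=O(\delta)$. On the disc $P=\{|z|\le\delta/2\}$, the derivative of $\nu Z$ is $-2\,\mathrm{Id}+O(\delta)$. Therefore
\[
\nu\Delta\varphi=-4+O(\delta)\ \text{ on }P,\qquad
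\nu\Theta_\varphi=\frac1{2\pi}+O(\delta)\ \text{ on }P\times P .
\]
As $m>8\pi$, Step 1 applies once $\delta$ is small enough. The required neighbourhood is $\{\varphi>1-\eta/m\}$.

\smallskip
\emph{Step 3: proof of (ii).} By \eqref{eq:theta}, the assumption reads $m>8\pi\theta$. In particular $\theta<\infty$, $f\le\theta r$, and $\int^\infty\mathrm dr/f=\infty$. Thus $z=e^{\tau+i\vartheta}$, with $\mathrm d\tau=\mathrm dr/f$, is a conformal chart onto $\C$, and $N_{R_*}=0$. The field $\nabla F=f\partial_r=\partial_\tau$ has coordinate expression $z$. Also $\Delta F=2f'$ and $\partial_\tau F=f^2$.

For $\nu>0$ take $\varphi=\chi(F/\nu)$. With $\chi'$ and $\chi''$ evaluated at $F/\nu$, we have $\nu Z=\chi' z$ and
\[
\nu\Delta\varphi=2f'\chi'+\frac{f^2}{\nu}\chi'',\qquad
D(\nu Z)=\chi'\,\mathrm{Id}+\frac{f^2}{\nu}\chi''\,\frac{z\otimes z}{|z|^2}.
\]
By \eqref{eq:model}, $f^2\le2\theta\nu$ on the support of $\varphi$. So both expressions are bounded independently of $\nu$. On $P$ we have $\nu\Delta\varphi=-2f'\ge-2\theta$ and $\nu Z=-z$. Hence \eqref{eq:criterion} holds with $c_1=2\theta$, $c_2=1/(4\pi)$, and a constant $C$ independent of $\nu$. Then $\eta$ does not depend on $\nu$ either. Since $\int\varphi\rho_0\to m$ as $\nu\to\infty$, Step 1 applies to every datum of mass $m$.
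\end{proof}

\begin{example}\label{ex:cones}
On a model surface we have $r\le f\le rf'$. Together with $f''=|K|f$, this shows that the total curvature is finite exactly when $\int_0^\infty r|K|\dd r<\infty$.
\begin{enumerate}
\item A flat cone of angle $2\pi\theta>2\pi$, with its tip smoothed so that $K\le0$: there are no global solutions with $m>8\pi\theta$.
\item Curvature $K=-(1+r^2)^{-k}$ with $k>1$: there are no global solutions of sufficiently large mass.
\end{enumerate}
\end{example}

\section{A comparison principle for the concentration of mass}\label{sec:comparison}

Global solutions will be obtained as limits of solutions of the Dirichlet problem
\begin{equation}\label{eq:Dir}
\begin{cases}
\partial_t\rho=\Delta\rho-\nabla\rho\cdot\nabla v+\rho^2,\qquad-\Delta v=\rho&\text{in }\Omega_R,\\
\rho=v=0&\text{on }\partial\Omega_R,
\end{cases}
\end{equation}
where $R<R_*$ and $0\le\rho(0)\in C_c^\infty(\Omega_R)$. The local theory of \eqref{eq:Dir} is standard. It follows by contraction from the bounds $\|e^{t\Delta}\dv Y\|_\infty\le Ct^{-1/2}\|Y\|_\infty$ and $\|\nabla v\|_\infty\le C\|\rho\|_\infty$ on $\Omega_R$, together with Schauder estimates. There is a unique classical solution on a maximal interval $[0,T^*)$. It is smooth and nonnegative, its mass does not increase, and $T^*<\infty$ only if $\|\rho(t)\|_\infty\to\infty$ as $t\to T^*$.

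Extend $\rho$ by zero to $M$ and define
\[
Q(a,t)=\sup_{|E|\le a}\int_E\rho(x,t)\dd x,\qquad a\ge0 .
\]
This function is continuous. In the variable $a$ it is concave and nondecreasing, with
\begin{equation}\label{eq:Q}
Q(0,t)=0,\qquad\partial_aQ(0+,t)=\|\rho(t)\|_\infty .
\end{equation}

We call a continuous function $I:(0,\infty)\to(0,\infty)$ \emph{admissible} for $\rho$ if
\[
\ell(\{\rho(t)=k\})^2\ge I\big(|\{\rho(t)>k\}|\big)
\]
for all $t\in(0,T^*)$ and all regular values $k\in(0,\max\rho(t))$. By Theorem~\ref{thm:iso}, $I(a)=4\pi a$ is always admissible. For a function $B(a,t)$ we put
\[
\cL B=B_t-I(a)B_{aa}-BB_a .
\]

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $\rho$ solve \eqref{eq:Dir}, and let $I$ be admissible. Let $J\subset[0,\infty)$ be a closed interval, let $0\le t_1<t_2<T^*$, and suppose that $Q\le q$ on $J\times[t_1,t_2]$ for a constant $q$. Let $B$ be continuous on $J\times[t_1,t_2]$ and smooth on $(\operatorname{int}J)\times(t_1,t_2]$. Assume:
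\begin{enumerate}
\item[(a)] there is $\Lambda$ such that $0<B_a\le\Lambda$ and $\cL B\ge0$ at all points of $(\operatorname{int}J)\times(t_1,t_2]$ where $B<q$;
\item[(b)] $Q\le B$ for $t=t_1$ and at the endpoints of $J$;
\item[(c)] if $J$ is unbounded, $\liminf_{a\to\infty}\min_{t_1\le t\le t_2}B(a,t)\ge q$.
\end{enumerate}
Then $Q\le B$ on $J\times[t_1,t_2]$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and let $W=B+\varepsilon e^{(\Lambda+1)t}$. It suffices to show that $Q<W$. If this fails, then by (b) and (c) there are a first time $t_0>t_1$ and a point $a_0\in\operatorname{int}J$ at which $Q=W$. There $B<q$, so (a) gives
\begin{equation}\label{eq:strict}
k_0:=W_a(a_0,t_0)>0,\qquad
\cL W(a_0,t_0)=\cL B+\varepsilon e^{(\Lambda+1)t_0}(\Lambda+1-B_a)>0 .
\end{equation}
We shall prove that $\cL W(a_0,t_0)\le0$. From now on $\rho$, $v$ and $Q$ are taken at time $t_0$ unless another time is shown. For $k>0$ set
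\[
U(k)=\int(\rho-k)_+\dd x=\max_{a\ge0}\big(Q(a)-ka\big),\qquad
S(k)=-\int_{\{\rho>k\}}\Delta\rho\dd x .
\]
At regular values, $S(k)=\int_{\{\rho=k\}}|\nabla\rho|\dd\ell$. Since $S$ is right-continuous, Sard's theorem gives $S\ge0$ everywhere.

\smallskip
\emph{Step 1: the time derivative.} The concave function $Q$ is touched from above at $a_0$ by a smooth function of slope $k_0$. Hence $U(k_0)=Q(a_0)-k_0a_0$. Choose $E$ with $|E|=a_0$ and $\int_E\rho=Q(a_0)$. Then $\int_E(\rho-k_0)=\int(\rho-k_0)_+$, so up to null sets
\[
\{\rho>k_0\}\subset E\subset\{\rho\ge k_0\}\Subset\Omega_R .
\]
Both $\nabla\rho$ and $\Delta\rho$ vanish almost everywhere on $\{\rho=k_0\}$. It follows that $\int_E\Delta\rho=-S(k_0)$ and
\[
\int_E\nabla\rho\cdot\nabla v=\int\nabla(\rho-k_0)_+\cdot\nabla v=\int_E(\rho-k_0)\rho .
\]
For $t_1\le t\le t_0$ we have $W(a_0,t)\ge Q(a_0,t)\ge\int_E\rho(t)$, with equality at $t_0$. Therefore, at $(a_0,t_0)$,
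\begin{equation}\label{eq:time}
W_t\le\int_E\partial_t\rho=-S(k_0)+k_0\int_E\rho=-S(k_0)+WW_a .
\end{equation}
If $W_{aa}(a_0,t_0)\ge0$, this already gives $\cL W\le0$.

\smallskip
\emph{Step 2: the diffusive flux.} Suppose that $W_{aa}(a_0,t_0)<0$, and take $0<c<-W_{aa}(a_0,t_0)$. There is $\delta>0$ such that
\[
Q(a)\le Q(a_0)+k_0(a-a_0)-\tfrac c2(a-a_0)^2\qquad\text{for }|a-a_0|\le\delta .
\]
For small $|h|$, the concave function $Q(a)-(k_0+h)a$ is smaller at $a_0\pm\delta$ than at $a_0$. Its maximum is thus attained between these two points, and so
\begin{equation}\label{eq:Legendre}
U(k_0+h)\le U(k_0)-a_0h+\frac{h^2}{2c}.
\end{equation}
The one-sided derivatives of the convex function $U$ at $k_0$ are $-|\{\rho\ge k_0\}|$ and $-|\{\rho>k_0\}|$. By \eqref{eq:Legendre}, both equal $-a_0$. Hence $\{\rho=k_0\}$ is a null set, and $S(k)$ and $|\{\rho>k\}|$ are continuous at $k_0$.

For small $h>0$ let $\zeta(k)=(h-|k-k_0|)_+$. Then $\int\zeta\dd k=h^2$, and \eqref{eq:Legendre} gives
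\[
\int\zeta(\rho)\dd x=U(k_0+h)-2U(k_0)+U(k_0-h)\le h^2/c .
\]
By the coarea formula and the Cauchy--Schwarz inequality,
\[
\Big(\int\zeta(k)\,\ell(\{\rho=k\})\dd k\Big)^2
\le\int\zeta(\rho)\dd x\int\zeta(\rho)|\nabla\rho|^2\dd x
\le\frac{h^2}c\int\zeta(k)S(k)\dd k .
\]
Divide by $h^4$, use that $I$ is admissible, and let $h\to0$. We obtain $cI(a_0)\le S(k_0)$. Letting $c$ increase to $-W_{aa}(a_0,t_0)$ and inserting the result in \eqref{eq:time}, we find $\cL W(a_0,t_0)\le0$. This contradicts \eqref{eq:strict}.
\end{proof}

\section{Existence of a global solution}\label{sec:global}

The main result of the paper is the counterpart of Theorem~\ref{thm:blowup}(i).

\begin{theorem}[Existence of a global solution]\label{thm:global}
Let $M$ satisfy {\rm(\textbf M)}, and let $\rho_0$ be a datum of mass $m\le8\pi$. Then \eqref{eq:KS} has a global solution that is bounded on $M\times[t_1,t_2]$ whenever $0<t_1<t_2<\infty$. If $m<8\pi$, this solution satisfies
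\begin{equation}\label{eq:decay}
\|\rho(t)\|_\infty\le\frac{32\pi m}{(8\pi-m)^2\,t},\qquad t>0 .
\end{equation}
If $m\le 8\pi$ and $\|\rho_0\|_\infty\le L$, it satisfies
\begin{equation}\label{eq:log}
\|\rho(t)\|_\infty\le CL\log(2+Lt),\qquad t>0,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
Neither rate can be improved in the class (\textbf M). On $\R^2$, the self-similar solutions of mass $m<8\pi$ have maximum proportional to $1/t$ \cite{BKLN}. The solutions of mass $8\pi$ constructed in \cite{GM,DDDMW} have maximum comparable to $\log t$ for large $t$.
\end{remark}

The proof needs two barriers, uniform estimates for \eqref{eq:Dir}, and a compactness lemma. Until it is complete, $\cL$ is the operator with $I(a)=4\pi a$.

\begin{lemma}\label{lem:sub}
Let $0<\mu<1$ and $\tau>0$, and set
\[
A=\frac{2\mu}{1+\mu},\qquad b=\frac{4\pi(1-\mu)^2}{1+\mu},\qquad
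B(a,t)=\frac{8\pi Aa}{a+b(t+\tau)} .
\]
Then $\cL B\ge0$ wherever $B\le8\pi\mu$, and $B_a(0,t)=4\mu(1-\mu)^{-2}(t+\tau)^{-1}$. Given $L>0$, we have $B(a,0)\ge\min\{La,8\pi\mu\}$ for all $a\ge0$, provided $\tau$ is small.
\end{lemma}

\begin{proof}
With $\beta=b(t+\tau)$, a computation gives
\[
\cL B=\frac{8\pi Aa}{(a+\beta)^2}\Big(\frac{8\pi(1-A)\beta}{a+\beta}-b\Big).
\]
The inequality $B\le8\pi\mu$ means $\beta/(a+\beta)\ge1-\mu/A$, and $b=8\pi(1-A)(1-\mu/A)$. This proves the first claim. The second is immediate. Since $A>\mu$, we have $B(8\pi\mu/L,0)\ge8\pi\mu$ for small $\tau$. The last claim follows because $B$ is concave and increasing in $a$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $s_0=e^6$ and $t_0=s_0/(4\pi)$. There are an absolute constant $C_0$ and a smooth function $p>0$ on $[0,\infty)\times[t_0,\infty)$ with
\begin{equation}\label{eq:pbound}
p(a,t)\le\frac{e^{-a/(4\pi t)}}{8\pi s_0^2},
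\end{equation}
such that $B=8\pi a/(a+p)$ has the following properties: $\cL B\ge0$; $B_a$ is positive, and bounded on $[0,\infty)\times[t_0,t_2]$ for each $t_2$; and $B_a(0,t)\le C_0\log(4\pi t)$.
\end{lemma}

\begin{proof}
The function $p$ is given explicitly in Appendix~\ref{app:barrier}, where these properties are checked.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $\rho$ solve \eqref{eq:Dir} with initial mass at most $m\le8\pi$. Then $T^*=\infty$, and the following hold.
\begin{enumerate}
\item[(i)] If $m<8\pi$, then \eqref{eq:decay} holds.
\item[(ii)] If $Q(a,0)\le\pi+La$ for all $a$, then $\|\rho(t)\|_\infty\le8/t$ for $0<t<1/(2L)$.
\item[(iii)] If $\|\rho(t_*)\|_\infty\le L$ for some $t_*\ge0$, then $\|\rho(t_*+t)\|_\infty\le CL\log(2+Lt)$ for $t\ge0$, with an absolute constant $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the bounds for times less than $T^*$; then (iii) implies $T^*=\infty$. For $c\ge0$ and $L>0$, the function $(c+La)/(1-Lt)$ solves $\cL B=0$. So Theorem~\ref{thm:comp} shows that
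\begin{equation}\label{eq:linear}
Q(a,0)\le c+La\ \text{ for all }a\quad\Longrightarrow\quad
Q(a,t)\le2(c+La)\ \text{ for }t\le\frac1{2L}.
\end{equation}

\emph{Part (i).} Apply Theorem~\ref{thm:comp} with $J=[0,\infty)$, $q=m$, and the barrier of Lemma~\ref{lem:sub} for $\mu=m/(8\pi)$ and small $\tau$. By \eqref{eq:Q}, $\|\rho(t)\|_\infty\le B_a(0,t)$, which gives \eqref{eq:decay}.

\smallskip
\emph{Part (ii).} Fix $t_2<1/(2L)$ and let $J=[0,\pi/L]$. By \eqref{eq:linear}, $Q\le4\pi$ on $J\times[0,t_2]$. Take the barrier of Lemma~\ref{lem:sub} with $\mu=1/2$, so that $A=2/3$ and $b=2\pi/3$. It satisfies $B(\pi/L,t)\ge4\pi$ whenever $t+\tau\le1/(2L)$. For small $\tau$, Theorem~\ref{thm:comp} therefore applies with $q=4\pi$, and gives $\|\rho(t)\|_\infty\le8/t$ on $(0,t_2]$.

\smallskip
\emph{Part (iii).} We translate time so that $t_*=0$. Multiplying the metric by a constant $\alpha>0$, and replacing $\rho(x,t)$ by $\alpha^{-1}\rho(x,t/\alpha)$, preserves (\textbf M), the equation, the mass and the asserted inequality. So we may assume that $L=1/(2t_0)$, which is less than $1/2$. Then \eqref{eq:linear} gives
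\begin{equation}\label{eq:early}
Q(a,t)\le2La\le a\qquad\text{for }t\le t_0 .
\end{equation}
This proves (iii) up to time $t_0$.

Next we bound $Q$ away from $8\pi$. Put $s=4\pi t$ and $n=s^{-2}e^{-a/s}$ for $a\ge1$, with $n=0$ at $s=0$. This function is continuous, and $n_s=an_{aa}+2n_a$. Hence
\[
\cL(8\pi-n)=-nn_a\ge0 .
\]
Moreover $0\le n<1$, and $-n_a$ is positive and bounded for $s>0$. By \eqref{eq:early}, Theorem~\ref{thm:comp} applies on $[1,\infty)\times[0,t_0]$ with $q=8\pi$, and yields
\begin{equation}\label{eq:tail}
Q(a,t_0)\le8\pi-s_0^{-2}e^{-a/s_0}\qquad\text{for }a\ge1 .
\end{equation}

Finally, let $B$ be the barrier of Lemma~\ref{lem:crit}. By \eqref{eq:pbound}, $B(a,t_0)\ge4\pi a$ for $a\le1$, while
\[
B(a,t_0)\ge8\pi-8\pi p(a,t_0)\ge8\pi-s_0^{-2}e^{-a/s_0}\qquad\text{for }a\ge1 .
\]
Thus $Q(\cdot,t_0)\le B(\cdot,t_0)$ by \eqref{eq:early} and \eqref{eq:tail}. Also $B\to8\pi$ as $a\to\infty$, uniformly in $t$. Theorem~\ref{thm:comp} and \eqref{eq:Q} give $\|\rho(t)\|_\infty\le C_0\log(4\pi t)$ for $t\ge t_0$.
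\end{proof}

\begin{lemma}[Passage to the limit]\label{lem:limit}
Let $\rho_0$ be a datum of mass $m$, and let $R_j\uparrow R_*$. Let $\rho_j$ be global solutions of \eqref{eq:Dir} on $\Omega_{R_j}$, of initial mass at most $m$, with $\rho_j(0)\to\rho_0$ in $L^1(M)$. Suppose that they are uniformly bounded on $M\times[t_1,t_2]$ whenever $0<t_1<t_2<\infty$. Then a subsequence converges, locally uniformly on $M\times(0,\infty)$, to a global solution of \eqref{eq:KS} with datum $\rho_0$.
\end{lemma}

\begin{proof}
Let $v_j$ be the corresponding potentials. By \eqref{eq:DG}, the fields $\nabla v_j$ are locally bounded on $M\times(0,\infty)$, uniformly in $j$. The interior H\"older estimate for $\partial_t\rho_j=\Delta\rho_j-\dv(\rho_j\nabla v_j)$, see \cite[Chapter III, \S10]{LSU}, provides a subsequence that converges locally uniformly to some $\rho\ge0$. By Fatou's lemma, $\int\rho(t)\le m$.

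We check that mass near infinity does not contribute to the limiting drift. Fix $z$ and $t>0$, and take $|z|<R'<R_*$. The contribution of $\{|w|\le R'\}$ to
\[
Dv_j(z,t)=\int DG_{R_j}(z,w)\rho_j(y,t)\dd y
\]
converges, by dominated convergence, to the corresponding integral with $G$ and $\rho$. For $R'<|w|<R_j$, \eqref{eq:DG} gives
\[
|DG_{R_j}(z,w)|\le\frac1{\pi(R'-|z|)}\min\Big\{1,\frac{R_j-R'}{R_j-|z|}\Big\}.
\]
This tends to zero as $R'\to R_*$, uniformly over $R_j>R'$, both for $R_*=1$ and for $R_*=\infty$. Hence $\nabla v_j\to V[\rho]$ pointwise and locally boundedly, and $\rho$ solves \eqref{eq:KS} in the sense of distributions.

Finally, let $\varphi\in C_c^\infty(M)$. For large $j$, identity \eqref{eq:weak} holds for $\rho_j$, with $N_{R_j}$ in place of $N_{R_*}$ in \eqref{eq:Theta}. By \eqref{eq:split}, $\big|\int\varphi\,(\rho_j(t)-\rho_j(0))\big|\le C(\varphi,m)\,t$. Letting $j\to\infty$ shows that $\rho$ attains the datum.
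\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $R_j\uparrow R_*$ and nonnegative $\rho_j(0)\in C_c^\infty(\Omega_{R_j})$ of mass at most $m$, with $\rho_j(0)\to\rho_0$ in $L^1(M)$. If $\rho_0$ is bounded, choose them so that also $\|\rho_j(0)\|_\infty\le\|\rho_0\|_\infty$. By Proposition~\ref{prop:apriori}, the solutions $\rho_j$ of \eqref{eq:Dir} are global.

By uniform integrability there is $L'>0$ with $\int(\rho_j(0)-L')_+\le\pi$ for all $j$. So part (ii) of the proposition applies with $L'$, and gives $\|\rho_j(t)\|_\infty\le8/t$ for $t<1/(2L')$. Part (iii), applied at $t_*=1/(4L')$, bounds $\rho_j$ uniformly on all later compact time intervals. Lemma~\ref{lem:limit} now produces a global solution. The estimates \eqref{eq:decay} and \eqref{eq:log} hold for each $\rho_j$, by part (i) and by part (iii) with $t_*=0$, and they pass to the limit.
\end{proof}

\begin{remark}\label{rem:mass}
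If $K$ is bounded below, this solution conserves mass. Indeed, every point is then the centre of a conformal chart on the unit disc whose conformal factor is bounded above and below by fixed positive constants. Koebe's growth and one-quarter theorems, applied to $z$ in such a chart, give $\lambda(z)|z-w|\ge c\min\{1,d(x,y)\}$. By \eqref{eq:DG},
\[
|\nabla_xG|\le C\big(1+d(x,y)^{-1}\big),\qquad\text{so}\qquad
\|V[\rho]\|_\infty\le C\big(m+\sqrt{m\|\rho\|_\infty}\,\big).
\]
The last bound is integrable on $(0,T)$, because $\|\rho(t)\|_\infty\le8/t$ for small $t$. By Laplacian comparison there are cut-off functions $\varphi_j\to1$ with $|\nabla\varphi_j|+|\Delta\varphi_j|\le C/j$. Testing \eqref{eq:KS} with them gives $\int\rho(t)=m$.
\end{remark}

A stronger isoperimetric inequality for large sets allows global solutions of larger mass. In particular, the threshold in Theorem~\ref{thm:blowup}(ii) is sharp.

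\begin{theorem}[Global solutions of large mass]\label{thm:large}
Let $M$ satisfy {\rm(\textbf M)} and let $m>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K\le-c$ for a constant $c>0$;
\item[(b)] $M$ is a model surface and $m<8\pi+4\int_M|K|\dd x$.
\end{enumerate}
Then there is $L>0$ such that every datum of mass $m$ with $\|\rho_0\|_\infty\le L$ has a bounded global solution, provided that in case (b) the datum is radial and nonincreasing.
\end{theorem}

\begin{proof}
We approximate $\rho_0$ as in the proof of Theorem~\ref{thm:global}. In case (b) we centre the chart at the origin of the polar coordinates and keep the data radial and nonincreasing. By Lemma~\ref{lem:limit}, it suffices to bound the solutions of \eqref{eq:Dir} uniformly.

\smallskip
\emph{Step 1: the admissible function.} In case (a), $I(a)=4\pi a+ca^2$ is admissible by Theorem~\ref{thm:iso}. In case (b), the solutions of \eqref{eq:Dir} are radial by uniqueness. The function $u=f\rho_r$ satisfies
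\[
u_t=u_{rr}-\Big(\frac{f'}f+v_r\Big)u_r+\Big(2\rho-v_{rr}+\frac{f'}fv_r\Big)u .
\]
The coefficient of $u$ is bounded on compact time intervals. Moreover $u=0$ at the origin, and $u\le0$ initially and on $\partial\Omega_R$. By the maximum principle, $u\le0$. The superlevel sets of $\rho$ are therefore centred discs, and the function defined by $I(2\pi F)=(2\pi f)^2$ is admissible.

In both cases $I(a)\ge4\pi a$, and there are $\theta'\ge1$ and $a_1>0$ such that
\[
m<8\pi\theta',\qquad I(a)\ge4\pi\theta'a\quad\text{for }a\ge a_1 .
\]
In case (b) this follows from \eqref{eq:theta} and \eqref{eq:model}.

\smallskip
\emph{Step 2: a stationary barrier.} Let $0<\varepsilon<\min\{m,8\pi\}$. Choose a smooth function $g:[0,\infty)\to[1,\theta']$ equal to $1$ on $[0,\varepsilon]$ and to $\theta'$ on $[2\varepsilon,\infty)$. Put
\[
\Phi(u)=u-\int_0^u\frac{\xi\dd\xi}{4\pi g(\xi)}
\ \ge\ \max\Big\{u-\frac{u^2}{8\pi},\ u-\frac{u^2}{8\pi\theta'}-\frac{\varepsilon^2}{2\pi}\Big\}.
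\]
For small $\varepsilon$, the first positive zero of $\Phi$ exceeds $m$. Let $B(a)$ solve $aB'=\Phi(B)$ with $B(a_1)=\varepsilon$. Then $B$ increases to that zero as $a\to\infty$, and on $[0,a_1]$ it equals $8\pi a/(a+\beta)$ for some $\beta>0$. Furthermore,
\[
a^2B''=-\frac{B\,\Phi(B)}{4\pi g(B)}<0,\qquad
\cL B=\frac{B\,\Phi(B)}a\Big(\frac{I(a)}{4\pi a\,g(B)}-1\Big)\ge0 .
\]
The last inequality holds because $g(B)=1$ for $a\le a_1$ and $g\le\theta'$ everywhere.

Let $B(a_2)=m$ and take $L=m/a_2$. By concavity, $Q(a,0)\le\min\{La,m\}\le B(a)$. Theorem~\ref{thm:comp} gives $\|\rho(t)\|_\infty\le B'(0)=8\pi/\beta$ for all $t<T^*$. In particular $T^*=\infty$.
\end{proof}

\begin{example}
We return to the surfaces of Example~\ref{ex:cones}.
\begin{enumerate}
\item On the smoothed cone, every datum with $m\le8\pi$ has a global solution. For each $m\in(8\pi,8\pi\theta)$ some data have one and some do not. For $m>8\pi\theta$ none does.
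\item If $K=-(1+r^2)^{-k}$ with $k\le1$, the total curvature is infinite, and both behaviours occur at every mass above $8\pi$. This includes the hyperbolic plane ($k=0$) and surfaces of unbounded curvature ($k<0$).
\end{enumerate}
\end{example}

We have not addressed uniqueness of solutions, the mass $m=8\pi\theta$ when $1<\theta<\infty$, or the existence of a second threshold on surfaces of finite total curvature without symmetry.

\appendix

\section{Proof of Lemma~\ref{lem:crit}}\label{app:barrier}

We use the time variable $s=4\pi t\ge s_0$. For $B=8\pi a/(a+p)$ and $N=p-ap_a$, differentiation gives
\begin{equation}\label{eq:LB}
B_a=\frac{8\pi N}{(a+p)^2},\qquad
\cL B=-\frac{32\pi^2a}{(a+p)^2}\Big(p_s-ap_{aa}-\frac{2p_aN}{a+p}\Big).
\end{equation}
So we must make $N$ positive and the last bracket nonpositive.

\smallskip
\emph{Step 1: definition of $p$.} Let $E_1(y)=\int_y^\infty e^{-u}u^{-1}\dd u$ and $e(y)=e^yE_1(y)$. Integrating by parts,
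\[
e(y)=\int_0^\infty\frac{e^{-u}}{u+y}\dd u=-\log y+\int_0^\infty e^{-u}\log(u+y)\dd u .
\]
Since $\int_0^\infty e^{-u}\log u\dd u>-1$, this shows that
\begin{equation}\label{eq:E1}
0<e(y)\le1/y,\qquad e(y)\ge-\log y-1 .
\end{equation}
Set
\[
b=a+1,\qquad y=\frac bs,\qquad\sigma=\log s-3\ge3,\qquad
\kappa=\kappa_0e^{2/s},\qquad\beta=\frac\kappa\sigma,\qquad\gamma=\frac{\kappa}{s\sigma^2},
\]
where $\kappa_0$ is fixed by $\kappa(s_0)=1/(8\pi s_0^2)$. Then $\kappa_0\le\kappa\le1/(8\pi s_0^2)<1/16$. Define
\[
p=\beta e^{-y}+\gamma\,b\,E_1(y).
\]
By \eqref{eq:E1}, $0<p\le(\beta+\gamma s)e^{-y}\le\kappa e^{-a/s}$. This proves \eqref{eq:pbound}.

\smallskip
\emph{Step 2: the linear terms.} Using $\beta=\gamma\sigma s$, we find
\begin{gather*}
p_a=\gamma e^{-y}\big(e(y)-\sigma-1\big),\qquad
p_{aa}=\gamma e^{-y}\Big(\frac{\sigma+1}s-\frac1b\Big),\\
p_s=\beta'e^{-y}+\gamma'bE_1(y)+\gamma(\sigma+1)ye^{-y}.
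\end{gather*}
Here $\gamma'<0$ and $\beta'+\gamma=-2\gamma\sigma/s$. Since $a=b-1$,
\begin{equation}\label{eq:lin}
\begin{aligned}
p_s-ap_{aa}&=(\beta'+\gamma)e^{-y}+\gamma'bE_1(y)+p_{aa}\\
&\le\gamma e^{-y}\Big(\frac{1-\sigma}s-\frac1b\Big)\le-\frac{\gamma e^{-y}}b .
\end{aligned}
\end{equation}

\emph{Step 3: the nonlinear term.} The formula for $p_a$ gives
\begin{equation}\label{eq:N}
N=\beta e^{-y}+\gamma(\sigma+1)\,be^{-y}+p_a .
\end{equation}
If $p_a\ge0$, then $N>0$ by \eqref{eq:N}, and the bracket in \eqref{eq:LB} is negative by \eqref{eq:lin}.

Suppose now that $p_a<0$. Then $N=p-ap_a>0$. By \eqref{eq:E1},
\[
\log s-\log b-1\le e(y)<\sigma+1=\log s-2 .
\]
Thus $b>2$, and so $a+p\ge b/2$. Next, $|p_a|\le2\sigma\gamma e^{-y}$. Since $\gamma(\sigma+1)s\le2\beta$ and $ye^{-y}\le1/2$, \eqref{eq:N} gives $N\le2\beta$. Altogether,
\[
\frac{2|p_a|N}{a+p}\le\frac{16\,\sigma\beta\,\gamma e^{-y}}b=\frac{16\kappa\,\gamma e^{-y}}b\le\frac{\gamma e^{-y}}b .
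\]
By \eqref{eq:lin}, the bracket in \eqref{eq:LB} is again nonpositive. In both cases $B_a>0$ and $\cL B\ge0$.

For $s$ in a bounded interval, $N$ is bounded by \eqref{eq:N} and $a+p$ is bounded away from zero, so $B_a$ is bounded. Finally,
\[
B_a(0,t)=\frac{8\pi}{p(0,t)}\le\frac{8\pi\sigma e^{1/s}}\kappa\le\frac{8\pi}{\kappa_0}\log s .
\]
This proves the lemma with $C_0=8\pi/\kappa_0$.\qed

\begin{thebibliography}{99}

\bibitem{Ban} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{BCKZ} P. Biler, T. Cie\'slak, G. Karch and J. Zienkiewicz, Local criteria for blowup in two-dimensional chemotaxis models, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 1841--1856.

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c{c}ot and T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, \emph{Math. Methods Appl. Sci.} 29 (2006), 1563--1583.

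\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak--Keller--Segel model in $\R^2$, \emph{Comm. Pure Appl. Math.} 61 (2008), 1449--1481.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), No. 44.

\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem{DDDMW} J. D\'avila, M. del Pino, J. Dolbeault, M. Musso and J. Wei, Existence and stability of infinite time blow-up in the Keller--Segel system, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{DN} J. I. D\'iaz and T. Nagai, Symmetrization in a parabolic-elliptic system related to chemotaxis, \emph{Adv. Math. Sci. Appl.} 5 (1995), 659--680.

\bibitem{DNR} J. I. D\'iaz, T. Nagai and J.-M. Rakotoson, Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$, \emph{J. Differential Equations} 145 (1998), 156--183.

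\bibitem{GM} T.-E. Ghoul and N. Masmoudi, Minimal mass blowup solutions for the Patlak--Keller--Segel equation, \emph{Comm. Pure Appl. Math.} 71 (2018), 1957--2015.

\bibitem{Gri} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{MP} P. Maheux and V. Pierfelice, The Keller--Segel system on the two-dimensional-hyperbolic space, \emph{SIAM J. Math. Anal.} 52 (2020), 5036--5089.

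\bibitem{Nag} T. Nagai, Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains, \emph{J. Inequal. Appl.} 6 (2001), 37--55.

\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \emph{Adv. Differential Equations} 6 (2001), 21--50.

\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation, \emph{J. Funct. Anal.} 274 (2018), 388--401.

\end{thebibliography}

\end{document}
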